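\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,height=240mm,width=165mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\V{{\mathbb V}}
\renewcommand\P{{\mathbb P}}
\newcommand\ul{{\mathrm{ul}}}
\newcommand\Cont{{\mathcal C}}
\let\div=\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\let\theta=\vartheta

\title{On pointwise majorants and the localization\\
of magnetohydrodynamic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brandolese and Vigneron on the
spatial decay of solutions to the magnetohydrodynamics equations in $\R^d$.
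The magnetic field is bounded pointwise by a Gaussian average of $|B_0|$, and
the velocity by a Poisson average of $|u_0|+\sqrt t\,|B_0|^2$. The decay
rates, the integrability of the solution and the equality of lifetimes are
read off from these bounds, with no bilinear estimate in weighted spaces.
We also supply a proof of the global existence asserted for $d=2$, and we
show that in one borderline case the solution space in the original
statement has to be enlarged.
\end{abstract}

\section{Introduction}

An electrically conducting fluid carries a magnetic field along with it, and
is in turn driven by the Lorentz force. For a viscous, resistive and
incompressible fluid filling $\R^d$, $d\ge2$, this coupling is modelled by
\begin{equation}\tag{MHD}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla\Pi=\Delta u\\
&\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u=\Delta B\\
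&\div u=\div B=0,\qquad (u,B)(0)=(u_0,B_0).
\end{aligned}\right.
\end{equation}
We write $u$ for the velocity, $B$ for the magnetic field and $\Pi$ for the
total pressure. As in \cite{BV}, the physical constants are set equal to one.

Because the pressure is nonlocal, a Navier--Stokes flow keeps the spatial
decay of its datum only up to the rate $|x|^{-d-1}$ in general; see
\cite{Vig}. Brandolese and Vigneron \cite{BV} described what happens in the
presence of a magnetic field: $B$ keeps any algebraic decay, while the rate
guaranteed for $u$ is also limited by roughly twice that of $B$. Weng
\cite{Weng} later obtained space-time decay rates for smooth, well localized
solutions in $\R^3$ by weighted energy estimates. Lai \cite{Lai} constructed
mild solutions in Wiener amalgam spaces on $\R^3$. Neither result contains
the theorem of \cite{BV}, and we know of no proof of it other than the
original one. Our purpose is to give a simpler one.

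\paragraph{Definitions and notations.}
\begin{enumerate}
\item The $L^2$ decay rate of $f\in L^2_{\mathrm{loc}}(\R^d)$ is, following
\cite{BV},
\[
\eta(f)=\sup\Bigl\{\eta\in\R\;;\;\lim_{R\to\infty}
R^{2\eta-d}\int_{R\le|x|\le2R}|f|^2\,dx=0\Bigr\}.
\]
The notation $f\overset{L^2}{=}\mathcal O(|x|^{-\eta})$ stands for
$\eta(f)\ge\eta$.

\item The norm of $L^q$ is $\|\cdot\|_q$, and $f\in L^q_\theta$ means that
$(1+|x|)^\theta f\in L^q$. By H\"older's inequality,
\begin{equation}\label{incl}
L^q_\theta\subset L^r\qquad\text{if}\quad r\le q\quad\text{and}\quad
d/r<\theta+d/q.
\end{equation}

\item $D(z,R)$ is the ball of centre $z$ and radius $R$. The uniformly local
space $L^q_\ul$ has the norm $\sup_z\|f\|_{L^q(D(z,1))}$.

\item A mild solution is a solution of the integral system (IE) of
Section~\ref{s:kernels}. For functions of time with values in $L^\infty$,
continuity at $t=0$ is taken in the weak-$*$ sense, as in \cite{BV}.
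\end{enumerate}

\paragraph{Main results.}
Let $\theta_0,\theta_1\ge0$ and $d<p_0,p_1\le\infty$. Put
$\eta_i=\theta_i+d/p_i$ and $\delta=(2d/p_1-1)^+$. We call these indices
\emph{admissible} if
\begin{equation}\label{adm}
\eta_0\le\min\{d+1\,;\,2\eta_1-\delta\},\qquad\text{and}\quad
\eta_0>\delta\ \text{ when }\delta>0 .
\end{equation}
Set $p_0^*=p_0$ if $\delta=0$ or $p_0<d/\delta$. Otherwise let $p_0^*$ be any
exponent with $\delta<d/p_0^*<\min\{1\,;\eta_0\}$. This is the exponent
written $\min\{p_0\,;d/\delta-\varepsilon_\delta\}$ in \cite{BV}. We put
$X=L^{p_0^*}$, except in the borderline case
\begin{equation}\label{border}
\theta_0=0<\theta_1\qquad\text{and}\qquad\eta_0=2\eta_1 .
\end{equation}
In that case $p_0^*=p_0<p_1/2$, and we put $X=L^{p_0}+L^r$, where
$r\in(p_0,p_1/2)$ is as close to $p_0$ as one wishes.

\begin{theorem}\label{main}
Let $u_0\in L^{p_0}_{\theta_0}(\R^d)$ and $B_0\in L^{p_1}_{\theta_1}(\R^d)$ be
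divergence-free, with admissible indices. For some $T>0$, the system
{\rm(MHD)} has exactly one mild solution in $\Cont([0,T];X\times L^{p_1})$,
and for all $t\in[0,T]$,
\begin{equation}\label{decay}
u(t)\overset{L^2}{=}\mathcal O(|x|^{-\eta_0}),\qquad
B(t)\overset{L^2}{=}\mathcal O(|x|^{-\eta_1}).
\end{equation}
When $d=2$, every $T>0$ is allowed. If the data satisfy the hypotheses for two
sets of admissible indices, then the two maximal solutions coincide, and so do
their lifetimes.
\end{theorem}

This is Theorem~1.1 of \cite{BV}, with one correction. There, $X=L^{p_0^*}$ is
used in the case \eqref{border} too. The argument of \cite[\S4.3]{BV} then
calls for the negative weight exponent $\theta_0-\epsilon$, and the next result
shows that the assertion itself fails. The other conclusions, \eqref{decay} in
particular, are not affected.

\begin{theorem}\label{counter}
For all admissible indices satisfying \eqref{border}, there is a
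divergence-free $B_0\in L^{p_1}_{\theta_1}$ such that no mild solution with
data $(0,B_0)$ belongs to $\Cont([0,T];L^{p_0}\times L^{p_1})$, however small
$T>0$ is.
\end{theorem}

\paragraph{Pointwise bounds and their interpretation.}
Both theorems come from an estimate that involves no weight. Let $g_t$ be the
kernel of $e^{t\Delta}$, and consider the probability densities
\[
H_t=g_{2t},\qquad P_t(x)=\frac{c_d\sqrt t}{(t+|x|^2)^{(d+1)/2}} .
\]
Thus $P_t$ is the Poisson kernel at height $\sqrt t$.

\begin{theorem}\label{pointwise}
Let $d<p<\infty$ and let $u_0,B_0\in L^p_\ul$ be divergence-free. There is a
mild solution $v=(u,B)$ on an interval $[0,T^*)$, bounded in $L^p_\ul$ on
compact subintervals, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $T^*<\infty$, then $\|v(t)\|_{L^p_\ul}\to\infty$ as
$t\to T^*$. If a mild solution with the same data is bounded in $L^p_\ul$ on
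$[0,T]$, then $T<T^*$ and it is the restriction of $v$.
\item[\rm(ii)] For each $T<T^*$ there is a constant $C$ such that, for
$0<t\le T$, one has $\|v(t)\|_\infty\le Ct^{-d/(2p)}$ and
\begin{equation}\label{major}
|B(t)|\le C\,H_t*|B_0|,\qquad
|u(t)|\le C\,P_t*\bigl(|u_0|+\sqrt t\,|B_0|^2\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

In physical terms, the magnetic field spreads no faster than it would by
diffusion, at twice the diffusivity. The velocity has two sources, its initial
value and the magnetic stress, and the pressure spreads both with a tail of
order $|x|^{-d-1}$. This accounts for the numbers $2\eta_1$ and $d+1$ in
\eqref{adm}.

\paragraph{Main methods and organization of the paper.}
The proof in \cite{BV} has four stages: a convolution inequality between two
weighted spaces, a fixed point in a product of such spaces, a Gronwall-type
comparison of lifetimes, and a choice of auxiliary indices in several cases.
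We replace them with an unweighted fixed point and the inequality
$P_{t-s}*P_s\le\sqrt2\,P_t$, which shows that Picard's iteration preserves
\eqref{major}. Weights enter only at the end, in a linear estimate at a fixed
time. The lifetimes agree because the construction does not see the indices.
No result of \cite{BV} is used.

Several ideas are borrowed. That the two kernels of the system must be
estimated differently is the starting point of \cite{BV}, and bounding $B$
first, to treat it afterwards as a force, is also the strategy of \cite{Weng}.
Pointwise domination of the Navier--Stokes iterates goes back to Calder\'on
\cite{Cal}, who used maximal functions, and was developed by
Lemari\'e-Rieusset \cite{LR16,LR19}. The fixed point is Kato's \cite{Kato}, in
the uniformly local setting of Maekawa and Terasawa \cite{MT}; see \cite{Lai}
for (MHD).

Section~\ref{s:kernels} collects the bounds on the kernels.
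Section~\ref{s:conv} contains the proof of Theorem~\ref{pointwise} and the
linear estimate. Theorem~\ref{main} is deduced in Section~\ref{s:end}. Its
assertion for $d=2$ is stated without proof in \cite{BV}; it covers data that
are merely bounded and needs a separate argument, given in \S\ref{s:2d}.
Theorem~\ref{counter} is proved in Section~\ref{s:counter}.

\section{The integral equations and their kernels}\label{s:kernels}

Let $\P=\mathrm{Id}-\nabla\Delta^{-1}\div$, and let $F(t)$ and $G(t)$ be the
kernels of $e^{t\Delta}\P\div$ and $e^{t\Delta}\div$. Mild solutions are
defined by
\begin{equation}\tag{IE}
\left\{\begin{aligned}
u(t)&=e^{t\Delta}u_0-\int_0^tF(t-s)*(u\otimes u-B\otimes B)(s)\,ds\\
B(t)&=e^{t\Delta}B_0-\int_0^tG(t-s)*(u\otimes B-B\otimes u)(s)\,ds .
\end{aligned}\right.
\end{equation}
We abbreviate this to $v=e^{t\Delta}v_0-\V(v,v)$, with $\V$ bilinear.
Solutions remain divergence-free, and by the semigroup law (IE) can be
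restarted from any later time.

The kernels obey the classical bounds
\begin{equation}\label{kernels}
g_t\le CH_t,\qquad H_t\le CP_t,\qquad
|G(t)|\le Ct^{-1/2}H_t,\qquad|F(t)|\le Ct^{-1/2}P_t .
\end{equation}
The first three are seen on the formula for $g_t$. For the last one, write
$e^{t\Delta}\P=e^{t\Delta}+\int_t^\infty\nabla\div e^{s\Delta}\,ds$ and
integrate $|\nabla^3g_s(x)|\le C(s+|x|^2)^{-(d+3)/2}$. By dominated
convergence, $F$ and $G$ are continuous from $(0,\infty)$ to $L^1$.

For $1\le q\le q'\le\infty$ and $0<t\le1$ we have
\begin{equation}\label{young}
\|P_t*f\|_{L^{q'}_\ul}\le Ct^{-\frac d2(\frac1q-\frac1{q'})}\|f\|_{L^q_\ul}.
\end{equation}
Indeed, to estimate $P_t*f$ on $D(z,1)$, apply Young's inequality to the part
of $f$ in $D(z,2)$, and use $P_t(x)\le C|x|^{-d-1}$ for the rest.

Finally, Poisson kernels form a semigroup with respect to the height. Hence
$P_{t-s}*P_s$ is the Poisson kernel at height $\sqrt{t-s}+\sqrt s$. This
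number lies between $\sqrt t$ and $\sqrt{2t}$, so
\begin{equation}\label{poisson}
P_{t-s}*P_s\le\sqrt2\,P_t\qquad(0<s<t).
\end{equation}

\section{Convolution majorants and their decay}\label{s:conv}

\subsection{Proof of Theorem~\ref{pointwise}}

\paragraph{The solution.}
Put $a=d/(2p)<1/2$ and, for $0<\tau\le1$,
\[
\|v\|_{(1)}=\sup_{0<t\le\tau}\|v(t)\|_{L^p_\ul},\qquad
\|v\|_{(2)}=\sup_{0<t\le\tau}t^a\|v(t)\|_\infty .
\]
By \eqref{kernels} and \eqref{young}, for $i=1,2$,
\begin{equation}\label{bilin}
\|e^{t\Delta}v_0\|_{(i)}\le C\|v_0\|_{L^p_\ul},\qquad
\|\V(v,w)\|_{(i)}\le C\tau^{\frac12-a}\|v\|_{(i)}\|w\|_{(i)} .
\end{equation}
The time integrals that occur are $\int_0^t(t-s)^{-1/2-a}ds$ for $i=1$ (take
$q=p/2$ and $q'=p$), and $t^a\int_0^t(t-s)^{-1/2}s^{-2a}ds$ for $i=2$. So there
are $\tau$ and $M$, depending only on $d$, $p$ and an upper bound for
$\|v_0\|_{L^p_\ul}$, such that the iterates
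\[
v^0=0,\qquad v^{n+1}=(u^{n+1},B^{n+1})=e^{t\Delta}v_0-\V(v^n,v^n)
\]
satisfy $|v^n(t)|\le Mt^{-a}$ on $(0,\tau]$ and converge in both norms to a
mild solution. By \eqref{bilin} with $i=1$, two solutions that are bounded in
$L^p_\ul$ and agree at some time also agree on a following interval of fixed
length. Restarting the construction gives the maximal solution and
assertion~(i).

\paragraph{The bounds for small time.}
Let $b(t)=H_t*|B_0|$ and $h(t)=P_t*(|u_0|+\sqrt t\,|B_0|^2)$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{square}
b(s)^2\le H_s*|B_0|^2\le CP_s*|B_0|^2 .
\end{equation}
Together with \eqref{poisson}, this gives, for $0<s<t$,
\begin{equation}\label{three}
H_{t-s}*b(s)=b(t),\qquad P_{t-s}*h(s)\le\sqrt2\,h(t),\qquad
P_{t-s}*b(s)^2\le Ct^{-1/2}h(t).
\end{equation}
Suppose that $|B^n|\le\beta b$ and $|u^n|\le\gamma h$ on $(0,\tau]$. In the
products $u^n\otimes B^n$, $B^n\otimes u^n$ and $u^n\otimes u^n$, bound one
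factor $u^n(s)$ by $Ms^{-a}$. Then \eqref{kernels} and \eqref{three} yield
\begin{align*}
|B^{n+1}(t)|&\le C\Bigl(1+\int_0^t\frac{\beta Ms^{-a}}{\sqrt{t-s}}\,ds\Bigr)b(t)
\le C_0\bigl(1+\beta M\tau^{\frac12-a}\bigr)\,b(t),\\
|u^{n+1}(t)|&\le C\Bigl(1+\int_0^t
\frac{\gamma Ms^{-a}+\beta^2t^{-1/2}}{\sqrt{t-s}}\,ds\Bigr)h(t)
\le C_0\bigl(1+\beta^2+\gamma M\tau^{\frac12-a}\bigr)\,h(t),
\end{align*}
with $C_0=C_0(d,p)$. Decrease $\tau$ so that $C_0M\tau^{1/2-a}\le1/2$, and take
$\beta=2C_0$ and $\gamma=2C_0(1+\beta^2)$. The two bounds then pass from $n$ to
$n+1$. They hold for $n=0$, hence for the limit $v$.

\paragraph{The bounds up to any $T<T^*$.}
The same $\tau$ and $M$ serve for all the data $v(s)$, $0\le s\le T$. Let
$\tau<t\le T$ and restart at $s=t-\tau$. We get
$\|v(t)\|_\infty\le M\tau^{-a}$ and
\[
|B(t)|\le\beta H_{t-s}*|B(s)|,\qquad
|u(t)|\le\gamma P_{t-s}*\bigl(|u(s)|+\sqrt t\,|B(s)|^2\bigr).
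\]
By \eqref{three}, if \eqref{major} holds at time $s$, it holds at time $t$ with
a larger constant. Finitely many such steps cover $(0,T]$. \qed

\subsection{The decay of an average}

\begin{lemma}\label{average}
Let $f\in L^q_\theta$ with $1\le q\le\infty$ and $\theta\ge0$, and let
$|k(x)|\le C(1+|x|)^{-N}$ with $N>d$. Then
$\eta(k*f)\ge\min\{N\,;\,\theta+d/\bar q\}$, where $\bar q=\max\{q\,;2\}$.
\end{lemma}

\begin{proof}
Let $R\ge2$. Write $f=f_1+f_2$, where $f_2$ is the restriction of $f$ to
$D(0,R/2)$. As $k\in L^1\cap L^\infty$, we have
$\|k*f_1\|_{\bar q}\le C\|f_1\|_q\le CR^{-\theta}$. The quadratic mean of
$k*f_1$ over $\{R\le|x|\le2R\}$ is thus at most $CR^{-\theta-d/\bar q}$. On the
same annulus, H\"older's inequality gives
\[
|k*f_2|\le CR^{-N}\|f_2\|_1\le CR^{-N+(d-\theta-d/q)^+}\log R .
\]
It remains to note that $N-(d-\theta-d/q)^+\ge\min\{N\,;\theta+d/\bar q\}$,
because $N>d$.
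\end{proof}

\section{End of the proof of Theorem~\ref{main}}\label{s:end}

Fix a finite $p$ with $d<p\le\min\{p_0^*\,;p_1\}$. Both $X$ and $L^{p_1}$ embed
in $L^p_\ul$, and $u_0\in X$ (use \eqref{incl} if $p_0^*<p_0$). Let $v$ be the
solution given by Theorem~\ref{pointwise}, and let $T<T^*$.

\subsection{The decay rates}

Fix $t\in(0,T^*)$ and apply Lemma~\ref{average} to the right-hand sides of
\eqref{major}. Any $N$ is allowed for $H_t$, and $N=d+1$ for $P_t$. Since
$p_0,p_1>2$ and $|B_0|^2\in L^{p_1/2}_{2\theta_1}$, we obtain
\begin{equation}\label{rates}
\eta(B(t))\ge\eta_1,\qquad
\eta(u(t))\ge\min\Bigl\{\eta_0\,;\;d+1\,;\;
2\eta_1-\Bigl(\frac{2d}{p_1}-\frac d2\Bigr)^{\!+}\Bigr\}.
\end{equation}
The last entry is at least $2\eta_1-\delta$, so \eqref{adm} gives
\eqref{decay}. At $t=0$, \eqref{decay} is H\"older's inequality.

\begin{remark}
Condition \eqref{adm} is not needed for \eqref{rates}. If $d\ge3$ and $p_1<2d$,
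the last entry in \eqref{rates} is strictly larger than $2\eta_1-\delta$. It
equals $2\eta_1$ whenever $p_1\ge4$.
\end{remark}

\subsection{Existence in $\Cont([0,T];X\times L^{p_1})$}\label{s:exist}

We claim that
\begin{equation}\label{source}
\bigl\|P_t*|B_0|^2\bigr\|_X\le Ct^{-\sigma},\qquad\text{where }
0\le\sigma\le\tfrac12,\ \text{ and }\sigma<\tfrac12\text{ unless }X=L^\infty.
\end{equation}
Outside the case \eqref{border}, set $r=p_0^*$, so that $L^r\subset X$ in all
cases.
\begin{itemize}
\item[--] If $r\ge p_1/2$, Young's inequality gives
$2\sigma=2d/p_1-d/r\le1+\delta-d/r$. This suffices, since either $d/r>\delta$,
or $r=\infty$ and $\delta=0$.
\item[--] If $r<p_1/2$, then $p_1>2d$, so $\delta=0$ and
$d/r\le d/p_0\le\eta_0\le2\eta_1$. Equality throughout would imply
\eqref{border}, but in that case $r>p_0$. Hence $d/r<2\eta_1$. By \eqref{incl},
$|B_0|^2\in L^r$, and we can take $\sigma=0$.
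\end{itemize}

By \eqref{major} and \eqref{source}, $v$ is bounded in $X\times L^{p_1}$ on
$[0,T]$. Using also \eqref{square} and $\|u(s)\|_\infty\le Cs^{-a}$, we find
\[
\|u\otimes u(s)\|_X+\|u\otimes B(s)\|_{p_1}\le Cs^{-a},\qquad
\|B\otimes B(s)\|_X\le Cs^{-\sigma}.
\]
The kernels $F(t)$ and $G(t)$ are continuous in $L^1$, with norms
$O(t^{-1/2})$. Therefore $\V(v,v)$ is continuous from $(0,T]$ to
$X\times L^{p_1}$, and its two components have norms
$O(t^{1/2-a}+t^{1/2-\sigma})$ and $O(t^{1/2-a})$. They tend to zero with $t$,
except possibly the first one when $X=L^\infty$. That component is then bounded,
and tends to zero in $L^p_\ul$ by \eqref{bilin}, hence in the weak-$*$ sense.
As $e^{t\Delta}v_0$ is continuous too, $v\in\Cont([0,T];X\times L^{p_1})$.

\subsection{Uniqueness and comparison of lifetimes}

A mild solution in $\Cont([0,T'];X\times L^{p_1})$ is bounded in $L^p_\ul$. By
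Theorem~\ref{pointwise}\,(i), it is a restriction of $v$, and $T'<T^*$. In view
of \S\ref{s:exist}, the maximal solution in $X\times L^{p_1}$ is $v$, and its
lifetime is $T^*$. Given two sets of admissible indices, take the same $p$ for
both; then $v$ and $T^*$ are the same.

This proves all of Theorem~\ref{main} except the assertion for $d=2$.

\subsection{The lifetime in dimension two}\label{s:2d}

For the Navier--Stokes equations with bounded data, global existence is due to
Giga, Matsui and Sawada \cite{GMS}. Their proof uses the maximum principle for
the vorticity, which is not available for (MHD). We use uniformly local energy
estimates instead, in the manner of Lemari\'e-Rieusset \cite{LR02} and Basson
\cite{Bas}. From Zelik \cite{Zel} (see also \cite{Gal}) we take the idea that
the flux of energy into a large disc is small compared with its area. The point
here is that the mean energy over large discs stays below a fixed constant, and
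that this constant alone determines how much longer the solution lives.

\begin{proposition}
If $d=2$, then $T^*=\infty$ in Theorem~\ref{pointwise}.
\end{proposition}

We shall use two classical inequalities. The first is Ladyzhenskaya's, on a
disc $D$ of radius $R$, or on the plane with $R=\infty$:
\begin{equation}\label{lady}
\|f\|_{L^4(D)}^2\le C\|f\|_{L^2(D)}
\bigl(\|\nabla f\|_{L^2(D)}+R^{-1}\|f\|_{L^2(D)}\bigr).
\end{equation}
The second holds for compactly supported vector fields and $1<q<\infty$:
\begin{equation}\label{divcurl}
\|\nabla f\|_q\le C_q\bigl(\|\curl f\|_q+\|\div f\|_q\bigr).
\end{equation}

\begin{proof}
Suppose that $T^*<\infty$. Convolution with $F(t)$ or $G(t)$ gains half a
derivative in the H\"older--Zygmund scale, at the integrable cost
$O(t^{-3/4})$. So the usual bootstrap in (IE) applies: after moving the origin
of time forward, we may assume that $v$ is a classical solution, bounded with
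all its derivatives on $[0,T]\times\R^2$ for each $T<T^*$. With
$S=u\otimes u-B\otimes B$, the definition of $\P$ gives
$\int\nabla\Pi\cdot\varphi=\int S:\nabla^2\Delta^{-1}\div\varphi$ for test
fields $\varphi$.

Fix a smooth $\phi$ with $0\le\phi\le1$, supported in $D(0,2)$ and equal to $1$
on $D(0,1)$. For $z\in\R^2$ and $R\ge1$, write $D_R=D(z,R)$ and
\[
\chi(x)=\phi\Bigl(\frac{x-z}R\Bigr),\qquad
E(t)=\sup_z\frac1{R^2}\int_{D_R}|v(t)|^2 .
\]

\paragraph{The energy inequality.}
Multiply (MHD) by $2\chi v$ and put $w=\div(\chi u)=u\cdot\nabla\chi$. Then
\[
\frac d{dt}\int\chi|v|^2+2\int\chi|\nabla v|^2
=\int|v|^2\Delta\chi+\int\bigl(|v|^2u-2(u\cdot B)B\bigr)\cdot\nabla\chi
-2\int S:\nabla^2\Delta^{-1}w .
\]
By Plancherel's theorem, $\|\nabla^2\Delta^{-1}w\|_2=\|w\|_2\le CE^{1/2}$.
Moreover $w$ has mean zero and is supported in $D_{2R}$, so outside $D_{4R}$,
\[
|\nabla^2\Delta^{-1}w(x)|\le CR\|w\|_1|x-z|^{-3}\le CR^2E^{1/2}|x-z|^{-3}.
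\]
A covering by discs of radius $R$ shows that the integral of $|v|^2|x-z|^{-3}$
outside $D_{4R}$ is at most $CE/R$. Altogether, with an absolute constant $C$,
\begin{equation}\label{energy}
\frac d{dt}\int\chi|v|^2+2\int\chi|\nabla v|^2
\le C\bigl(E+RE^{3/2}+E^{1/2}\|v\|_{L^4(D_{4R})}^2\bigr).
\end{equation}

\paragraph{The bound for the energy.}
We apply \eqref{energy} twice. Let $s<T^*$. Since $v$ is bounded on $[0,s]$,
the right-hand side is $O(R)$ there. Integrating and dividing by $R^2$, we get
\begin{equation}\label{density}
E(s)\le K:=4\pi\|v(0)\|_\infty^2+1\qquad\text{for all }R\ge R_0(s).
\end{equation}
The constant $K$ does not depend on $s$.

Now let $T^*-s\le1$ and $R\ge\max\{R_0(s)\,;2\}$. The function
\[
y(t)=\sup_{[s,t]}E+\sup_z\frac1{R^2}\int_s^t\!\!\int_{D_R}|\nabla v|^2
\]
is continuous on $[s,T^*)$, and $y(s)\le K$. By \eqref{lady}, the right-hand
side of \eqref{energy} is at most
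$C(E+RE^{3/2}+RE\|\nabla v\|_{L^2(D_{4R})})$. Integrate over $[s,t]$, use the
Cauchy--Schwarz inequality in time, and divide by $R^2$. This gives
\[
y(t)\le C_1K+C_1\sqrt{T^*-s}\,\bigl(y(t)+y(t)^{3/2}\bigr),
\]
where $C_1\ge1$ is absolute. Let $Y=2C_1K$. First fix $s$ so close to $T^*$
that $\sqrt{T^*-s}\,(Y+Y^{3/2})<K$, and then fix $R$. The function $y$ cannot
take the value $Y$, so $y<Y$ on $[s,T^*)$. Thus $v$ is bounded in $L^2_\ul$ on
this interval and, by \eqref{lady},
\begin{equation}\label{dissip}
\sup_z\int_s^{T^*}\!\!\int_{D_2}\bigl(|\nabla v|^2+|v|^4\bigr)<\infty .
\end{equation}

\paragraph{The bound for the vorticity and the current.}
From now on $\chi=\phi(\cdot-z)$. The pair $\Omega=(\curl u,\curl B)$ solves
$\partial_t\Omega-\Delta\Omega=\div Q$, with $|Q|\le C|v||\nabla v|$. Put
$W=\chi\Omega$ and multiply by $\chi W$:
\[
\frac12\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2
=\|\Omega\nabla\chi\|_2^2-\int\chi Q\cdot(\nabla W+\Omega\nabla\chi).
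\]
By \eqref{divcurl}, applied to $\chi u$ and $\chi B$, we have
$\|\chi\nabla v\|_4\le C(\|W\|_4+\|v\|_{L^4(D_2)})$. Hence, by \eqref{lady},
\[
\|\chi Q\|_2^2\le C\|v\|_{L^4(D_2)}^2\|W\|_2\|\nabla W\|_2+C\|v\|_{L^4(D_2)}^4 .
\]
After absorbing $\nabla W$ into the left-hand side, we are left with
\[
\frac d{dt}\|W\|_2^2\le C\bigl(1+\|W\|_2^2\bigr)
\int_{D_2}\bigl(|\nabla v|^2+|v|^4\bigr).
\]
Gronwall's lemma and \eqref{dissip} bound $\|W\|_2$ on $[s,T^*)$, uniformly
in $z$. By \eqref{divcurl}, $\chi v$ is then uniformly bounded in
$H^1(\R^2)\subset L^p(\R^2)$. So $v$ stays bounded in $L^p_\ul$, which
contradicts Theorem~\ref{pointwise}\,(i).
\end{proof}

This finishes the proof of Theorem~\ref{main}.

\section{Instantaneous loss of integrability in the borderline case}
\label{s:counter}

We prove Theorem~\ref{counter} by modulating a periodic magnetic field whose
Lorentz force is not a gradient. Under \eqref{border} we have
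$\eta_1=d/(2p_0)<1/2$ and $p_1>2p_0$. Let
\[
m=\rho^{-\eta_1}(\log\rho)^{-1/(2p_0)},\qquad\rho(x)=(9+|x|^2)^{1/2}.
\]
Then $m\in L^{p_1}_{\theta_1}$, whereas
$\sum_{y\in2\pi\Z^d}m(y)^{2p_0}=\infty$. Fix $\mu\in(\eta_1,1/2)$. The function
$m$ varies slowly, in the sense that
\begin{equation}\label{slow}
|\nabla m|\le\frac{Cm}\rho,\qquad
\frac{m(x+y)}{m(y)}\le C(1+|x|)^\mu,\qquad
\lim_{|y|\to\infty}\frac{m(x+y)}{m(y)}=1 .
\end{equation}
With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$ and
$\psi_t=e^{-t}\cos x_1+e^{-4t}\cos2x_2$, take
\[
u_0=0,\qquad B_0=\nabla^\perp(m\psi_0).
\]
The field $B_0$ is divergence-free and $|B_0|\le Cm$. Let $(u,B)$ be the
solution given by Theorem~\ref{pointwise} with $p=p_0$. By part (i) of that
theorem, it is enough to show that $u(t)\notin L^{p_0}$ for $0<t<T^*$.

Let $T<T^*$. As $2\mu<1$, the integral $\int P_t(x)(1+|x|)^{2\mu}dx$ is bounded
for $t\le T$. So \eqref{major} and \eqref{slow} give $|B|\le Cm$ and
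$|u|\le Cm^2$ on $[0,T]$. Evaluate (IE) at $x+y$, and let $|y|\to\infty$ in
$2\pi\Z^d$. The bounds just obtained and \eqref{slow} allow dominated
convergence. The products $u\otimes B=O(m^3)$ and $u\otimes u=O(m^4)$ disappear
in the limit, and we get successively
\[
\frac{B(t,x+y)}{m(y)}\to\bar B(t,x):=\nabla^\perp\psi_t(x),\qquad
\frac{u(t,x+y)}{m(y)^2}\to\bar u(t,x):=
\int_0^tF(t-s)*(\bar B\otimes\bar B)(s)(x)\,ds .
\]
For $\curl f=\partial_1f^2-\partial_2f^1$, a direct computation gives
\[
\curl\bigl((\bar B\cdot\nabla)\bar B\bigr)(s)
=\nabla^\perp\psi_s\cdot\nabla\Delta\psi_s=-6e^{-5s}\sin x_1\sin2x_2 .
\]
Hence $\curl\bar u(t)=-6te^{-5t}\sin x_1\sin2x_2$, and the periodic field
$\bar u(t)$ is not zero. By Fatou's lemma there is $c(t)>0$ such that
\[
\int_{y+[0,2\pi]^d}|u(t)|^{p_0}\ge c(t)\,m(y)^{2p_0}
\]
for all large $y\in2\pi\Z^d$. The sum over $y$ diverges, so
$u(t)\notin L^{p_0}$. \qed

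\end{document}
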